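\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cz}{\bC[z]}
\newcommand{\p}{\partial}
\newcommand{\im}{\mathrm{Im}'}

\title[The Image Conjecture and the Integral Conjecture]
{A Short Proof of the Equivalence of the Generalized Image Conjecture
and the Integral Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao showed that the non-trivial case of his image conjecture for
classical orthogonal polynomials is equivalent to his integral
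conjecture for the corresponding weights. We first give a short proof of
this theorem, in which a single application of the Leibniz rule replaces
the calculations with the individual families of orthogonal polynomials.
We then give a one-paragraph proof of the integral conjecture for the
Lebesgue measure on an interval. It needs neither Dirichlet's theorem
nor the arithmetic of number fields.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Background and Motivation}

This paper concerns two conjectures of Zhao \cite{Z}. Both are phrased
in terms of the following notion, introduced there.

\begin{defi}
A linear subspace $\cM$ of $\cz=\bC[z_1,\dots,z_n]$ is a
\emph{Mathieu subspace} if, whenever all positive powers of a polynomial
$f$ lie in $\cM$, every $h\in\cz$ satisfies $f^mh\in\cM$ for all large
$m$.
\end{defi}

The \emph{generalized image conjecture} (Conjecture \ref{GIC}) predicts
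this property for the image of the differential operators in Rodrigues'
formula. The \emph{integral conjecture} (Conjecture \ref{GMC}) predicts
it for the polynomials with integral zero against a positive measure.
The main theorem of \cite{Z}, Proposition 3.3 there, says that these two
subspaces coincide, unless the first one contains $1$. Results on either
conjecture thus pass to the other. For instance, Long \cite{L} recently
disproved the integral conjecture for the Gaussian weight in $n\ge3$
variables, so the generalized image conjecture fails for the Hermite
operators in those dimensions.

The substance of Zhao's theorem is that the non-constant orthogonal
polynomials lie in the image. The operators have poles, so one has to
show that no pole appears in the course of applying Rodrigues' formula.
In \cite[Lemma 2.5(c)]{Z} this is left to a direct check for the
Hermite, Laguerre, Jacobi, ball and simplex polynomials and their
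products. In van den Essen's account \cite[Section 4]{E} it is obtained
by explicit calculation for the three one-variable families and then
passed to products. A general one-variable statement, for the operator
$\p+b/a$ acting on multiples of $a^m$, is proved by Kawashima
\cite[Proposition 3.2(ii)]{K} with the Leibniz rule and induction.

We observe that there is nothing to calculate, in any number of
variables. Since the final results of Rodrigues' formula are
polynomials, the Leibniz rule forces the intermediate results to be
polynomials as well (Lemma \ref{Key}). No information about the weight,
the domain or the poles is used. Zhao's theorem (Theorem \ref{Main})
then follows by the same linear algebra as in \cite{Z} and \cite{E}.

We also prove Theorem 3.13 of \cite{Z}, which is stated there without
proof and settles the integral conjecture for the Lebesgue measure on an
interval. Boyarchenko's proof of it appears in
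\cite[Corollary 4.1]{FPYZ}. It reduces to algebraic coefficients,
extends $p$-adic valuations to a number field, and chooses $p$ by
Dirichlet's theorem on arithmetic progressions. M\"uger and Tuset
\cite{MT} proved a stronger result by analytic continuation. We keep
Boyarchenko's idea of singling out one term of the integral by its
denominator, but use the powers of one prime in place of infinitely many
primes. This is the device of the classical proof that
$1+\frac12+\dots+\frac1k$ is not an integer for $k\geq2$. With it, one
maximal ideal replaces all three steps above.

\subsection{Arrangement}

In Subsection \ref{S2.1} we fix the notation and the hypotheses, and in
Subsection \ref{S2.2} we prove the lemma on polynomiality. In Subsection
\ref{S3.1} we state the two conjectures and prove their equivalence.
Subsection \ref{S3.2}, which is independent of the rest, treats the case
of an interval.

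\section{\bf Differential Operators Related with Rodrigues' Formula}

In this section we first describe the operators and polynomials to be
considered, and then prove the one fact about them that we need.

\subsection{Orthogonal Polynomials and Their Operators}\label{S2.1}

Let $B\subset\bR^n$ be open. Let $w\ge0$ be a function on $B$ such that
every polynomial is integrable against $d\sigma=w\,dz$, and
$\int_Bd\sigma>0$. Rodrigues' formula expresses the orthogonal
polynomials of $w$ as
\begin{equation}\label{Rod}
u_\alpha=c_\alpha\,\Lambda^\alpha(g^\alpha)\qquad(\alpha\in\bN^n).
\end{equation}
Here $c_\alpha\in\bC^\times$,
$g^\alpha=g_1^{\alpha_1}\cdots g_n^{\alpha_n}$ with $g_i\in\cz$, and
$\Lambda^\alpha=\Lambda_1^{\alpha_1}\cdots\Lambda_n^{\alpha_n}$.
In \cite[Eqs.\,(2.3), (2.4)]{Z} the operators are
$\Lambda_i=\p_i+w^{-1}\p_i(w)$, and they are assumed to act on a
localization of $\cz$. At no extra cost we allow any operators on
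$\bC(z)$ of the form
\begin{equation}\label{Op}
\Lambda_i=D_i+h_i,\qquad
D_i\text{ a derivation of }\cz,\quad h_i\in\bC(z).
\end{equation}
They need not commute, and products are always taken in the order
written above.

About the $u_\alpha$ in Eq.\,\eqref{Rod} we assume only the following.
\begin{enumerate}
\item[(O1)] They are polynomials, and they span $\cz$.
\item[(O2)] $\int_Bu_\alpha\,d\sigma=0$ for all $\alpha\ne0$.
\end{enumerate}
Note that $u_0=c_0$ is a nonzero constant, so (O2) says that the other
$u_\alpha$ are orthogonal to $u_0$. Hence both conditions hold when the
$u_\alpha$ form an orthogonal basis, as is assumed in \cite{Z}. They
also hold for the Rodrigues bases on the ball and the simplex \cite{DX},
whose members of equal degree need not be orthogonal to each other.

\subsection{A Lemma on Polynomiality}\label{S2.2}

For $\alpha,\beta\in\bN^n$ we write $\beta\le\alpha$ if
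$\beta_i\le\alpha_i$ for all $i$, and we put $|\alpha|=\sum_i\alpha_i$
and $\binom\alpha\beta=\prod_i\binom{\alpha_i}{\beta_i}$.

\begin{lemma}\label{Key}
If $\Lambda^\alpha(g^\alpha)\in\cz$ for all $\alpha\in\bN^n$, then
$\Lambda^\alpha(g^\alpha f)\in\cz$ for all $\alpha\in\bN^n$ and all
$f\in\cz$.
\end{lemma}

\begin{proof}
We use induction on $|\alpha|$. Iterating the rule
$\Lambda_i(Ff)=\Lambda_i(F)f+F\,D_i(f)$ gives the Leibniz formula
\[
\Lambda^\alpha(g^\alpha f)=\sum_{\beta\le\alpha}\binom\alpha\beta\,
\Lambda^\beta(g^\beta g^{\alpha-\beta})\,D^{\alpha-\beta}(f).
\]
The factor $\Lambda^\beta(g^\beta g^{\alpha-\beta})$ is a polynomial by
hypothesis if $\beta=\alpha$, and by induction otherwise.
\end{proof}

\section{\bf The Generalized Image Conjecture and the Integral
Conjecture}

In this section we first deduce Zhao's theorem from Lemma \ref{Key}. We
then prove the integral conjecture for the Lebesgue measure on an
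interval.

\subsection{The Equivalence}\label{S3.1}

Put
\[
\im\Lambda:=\cz\cap\sum_{i=1}^n\Lambda_i\cz,\qquad
\cM_B(\sigma):=\Big\{f\in\cz\ \Big|\ \int_Bf\,d\sigma=0\Big\}.
\]
The two conjectures, numbered 3.1 and 3.2 in \cite{Z} as well, are the
following assertions.

\begin{conj}[Generalized image conjecture]\label{GIC}
For the operators $\Lambda$ of a Rodrigues formula for orthogonal
polynomials, $\im\Lambda$ is a Mathieu subspace of $\cz$.
\end{conj}

\begin{conj}[Integral conjecture]\label{GMC}
For a positive measure $\sigma$ on $B$ against which all polynomials are
integrable, $\cM_B(\sigma)$ is a Mathieu subspace of $\cz$.
\end{conj}

\begin{theo}[Zhao]\label{Main}
Let $B$, $\sigma$ and $\Lambda$ be as in Subsection \ref{S2.1}. If
$1\in\im\Lambda$, then $\im\Lambda=\cz$. If $1\notin\im\Lambda$, then

$(a)$ $\im\Lambda=\cM_B(\sigma)$;

$(b)$ Conjecture \ref{GIC} holds for $\Lambda$ if and only if
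Conjecture \ref{GMC} holds for $(B,\sigma)$.
\end{theo}

\begin{proof}
Let $U$ be the span of the $u_\alpha$ with $\alpha\ne0$. For such an
$\alpha$, let $i$ be the first index with $\alpha_i>0$, and let $\beta$
be obtained from $\alpha$ by lowering $\alpha_i$ by one. Then
\[
u_\alpha=c_\alpha\,\Lambda_i\big(\Lambda^\beta(g^\beta g_i)\big),
\]
and $\Lambda^\beta(g^\beta g_i)\in\cz$ by Lemma \ref{Key}. Thus
$U\subset\im\Lambda$. Also $U\subset\cM_B(\sigma)$, by (O2).

By (O1) we have $\cz=\bC+U$. So a subspace of $\cz$ containing $U$
equals $\cz$ if it contains $1$, and equals $U$ if it does not. Since
$1\notin\cM_B(\sigma)$, this gives the first assertion and $(a)$.
Finally, $(a)$ implies $(b)$.
\end{proof}

\begin{rmk}
The theorem applies to every weight that has a Rodrigues formula as in
Subsection \ref{S2.1}, classical or not. We make no claim about
operators of higher order, which do not occur in the Rodrigues formulas
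of \cite{Z}. Lemma \ref{Key} can fail for them. Indeed, for $n=1$, $g=z$
and $\Lambda=z^{-1}\circ(\p+\p^3)\circ z$, we have
$\Lambda^m(g^m)=(m+1)!$ for all $m$, while $\Lambda(gz)=3z+6z^{-1}$.
\end{rmk}

\subsection{The Case of an Interval}\label{S3.2}

Now let $n=1$. We use one textbook form of the Nullstellensatz: \emph{a
field that is finitely generated as a ring is finite}
\cite[Chapter 7, Exercise 6]{AM}.

\begin{theo}[{\cite[Theorem 3.13]{Z}}]\label{Int}
Let $a<b$ be real numbers and $0\ne f\in\cz$. Then
$\int_a^bf^m\,dz\ne0$ for infinitely many $m\ge1$.
\end{theo}

\begin{proof}
The claim is clear for constant $f$. After an affine change of variable
and a rescaling of $f$, we may therefore assume that $(a,b)=(0,1)$ and
that $f$ is monic of degree $d\ge1$. Let $A\subset\bC$ be the ring
generated by $1/d$ and the coefficients of $f$, and let $\fm$ be a
maximal ideal of $A$. The field $A/\fm$ is finite. Its characteristic
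$p$ does not divide $d$, since $d$ is a unit of $A$. Hence infinitely
many powers $q>1$ of $p$ have the form $q=dm+1$. For each of them, write
$f^m=z^{q-1}+\sum_{j=1}^{q-1}a_jz^{j-1}$ with $a_j\in A$. Then
\[
q\int_0^1f^m\,dz=1+\sum_{j=1}^{q-1}\frac qj\,a_j .
\]
For $1\le j<q$ we have $q/j=p^s/k$ with $s\ge1$ and $k$ an integer prime
to $p$. So $q/j$ lies in the maximal ideal $\fm A_\fm$ of the local ring
$A_\fm\subset\bC$. The right-hand side therefore lies in $1+\fm A_\fm$,
and is not zero.
\end{proof}

\begin{corol}
Conjecture \ref{GMC} holds for the Lebesgue measure on any bounded open
interval.
\end{corol}

\begin{proof}
By Theorem \ref{Int}, the only polynomial with all its positive powers
in $\cM_B(\sigma)$ is $f=0$, and then $f^mh=0$ for all $h$ and all
$m\ge1$.
\end{proof}

\begin{thebibliography}{FPYZ}

\bibitem[AM]{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to
Commutative Algebra}. Addison-Wesley, 1969.

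\bibitem[DX]{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of
Several Variables}. Cambridge University Press, 2001.

\bibitem[E]{E} A. van den Essen, \emph{The amazing image conjecture}.
arXiv:1006.5801.

\bibitem[FPYZ]{FPYZ} J.-P. Fran\c{c}oise, F. Pakovich, Y. Yomdin and
W. Zhao, \emph{Moment vanishing problem and positivity}. Bull. Sci.
Math. {\bf 135} (2011), 10--32.

\bibitem[K]{K} M. Kawashima, \emph{Rodrigues formula and linear
independence for values of hypergeometric functions with parameters
vary}. arXiv:2305.19616.

\bibitem[L]{L} C. D. Long, \emph{Small counterexamples to the Gaussian
moments conjecture}. arXiv:2607.18186.

\bibitem[MT]{MT} M. M\"uger and L. Tuset, \emph{On the moments of a
polynomial in one variable}. Indag. Math. {\bf 31} (2020), 147--151.

\bibitem[Z]{Z} W. Zhao, \emph{Generalizations of the image conjecture
and the Mathieu conjecture}. J. Pure Appl. Algebra {\bf 214} (2010),
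1200--1216. arXiv:0902.0212.

\end{thebibliography}

\end{document}
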